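# Regret Matching⁺: Extrapolation and Constant Regret in Games

Claude

*Autonomous unpublished manuscript*

## Abstract

Farina, Grand-Clément, Kroer, Lee and Luo proved that a stabilized form of predictive Regret Matching⁺ (RM⁺) has $O(T^{1/4})$ individual regret in multiplayer general-sum games. We obtain $O(1)$ individual regret without changing the RM⁺ update at all. Each player maintains the ordinary RM⁺ vector $R^t$ and plays in proportion to $[R^t+\sqrt m\,(R^t-R^{t-1})]^+$, where $m$ is the number of actions. This rule has no step size, is scale-invariant, takes linear time per round, and has $O(\sqrt T)$ regret against any adversary. In self-play its regret is bounded independently of $T$ in every finite game, and in every concave game with Hölder continuous second derivatives. If the gradients are only Lipschitz, its regret is $O(\sqrt{\log T})$, and a rescaled version again has constant regret. Used at every information set of an extensive-form game, the rule gives $O(1/T)$ convergence to coarse correlated equilibria with one gradient evaluation per round.

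## 1 Introduction

Regret Matching⁺ (RM⁺) [2] keeps a nonnegative score for each action and plays in proportion to the scores. Together with Counterfactual Regret Minimization (CFR) [3], it is a standard tool for solving large games. Its regret after $T$ rounds is $O(\sqrt T)$ against arbitrary losses. When all players of a game learn together one hopes for constant individual regret, which gives convergence to coarse correlated equilibria (CCE) at rate $O(1/T)$.

Farina et al. [1] showed that RM⁺ and predictive RM⁺ [4] can be unstable when the score vector is near the origin. They repaired this by restarting, or by removing a neighborhood of the origin. Their main theorem for general-sum games gives individual regret $O(d^{3/2}T^{1/4})$ with a step size tuned to $T$, where $d$ is the total number of actions. They obtain $O(1)$ only for the sum of the regrets, or for a conceptual variant that solves a joint fixed-point problem in each round.

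Later improvements concern special classes of games. Zhang et al. [5] give a scale-invariant variant with constant regret in zero-sum games and under a weighted Minty condition. Sullins and Kash [6] remove its extra gradient evaluation and ask how far such guarantees extend beyond these classes. Alternating updates in zero-sum games are treated in [7], and potential games in [8]. For arbitrary games we know of no improvement on $T^{1/4}$ for an RM⁺ algorithm that sees one loss vector per round.

Outside the RM⁺ family, the $T^{1/4}$ bound of [9] was reduced to polylogarithmic in finite games [10] and to logarithmic in smooth concave games [11]. Constant regret in finite games was reached recently [12–16], with the bound $O(\sqrt n\log d)$ for $n$ players in [15, 16]. These constant-regret algorithms need a learning rate chosen from the number of players and the payoff range. The one in [15] is a form of regret matching, but it replaces the clipped scores by strictly positive weights from a new potential. The scale-invariant dynamics of [17] have regret logarithmic in $T$ in general-sum games. Our **main contributions** are the following.

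1. We introduce *Extrapolated RM⁺*, which runs RM⁺ unchanged and plays an extrapolation of its last two score vectors. Every player has $O(1)$ regret in every finite game, and more generally whenever the utilities have Hölder continuous second derivatives (Theorem 4.1). The algorithm needs no knowledge of the horizon, the payoff scale or the other players.

2. The class of games in [1] is larger, since only Lipschitz gradients are assumed. There the same algorithm has $O(\sqrt{\log T})$ regret, and a version that occasionally doubles the score vector has $O(1)$ regret (Theorem 5.1). So the $T^{1/4}$ bound of [1] becomes a constant on its entire class.

3. In extensive-form games we obtain a CFR algorithm with constant individual regret (Corollary 4.4). It finds an $\epsilon$-CCE with $O(1/\epsilon)$ gradient evaluations, compared with $O(\log(1/\epsilon)/\epsilon)$ for the conceptual method of [1].

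Our constants are unoptimized polynomials in $d$. We do not match the dependence on game size in [15, 16].

Several ingredients come from earlier work. The monotonicity of the RM⁺ norm, and its role as an inverse step size, are emphasized in [5]. Scaled predictions are studied in [7, 18], and extrapolating iterates is classical in optimization (see, e.g., [19]). Slowing down a player who is doing well is the principle of cautious optimism [20]. Bounding first differences of losses by higher differences goes back to [10]. The closest argument is that of Ha and Luo [16], who close such an estimate at second order for a cautious form of Optimistic Hedge. Hedge responds smoothly to its losses, while the clipping in RM⁺ creates kinks. Lemmas 3.2 and 3.3 are the new estimates that control these kinks.

## 2 Preliminaries

**Notations.** The norm $\|\cdot\|$ is Euclidean, $\mathbf 1$ is the all-ones vector, and $\Delta^m$ is the probability simplex in $\mathbb R^m$. Positive parts $[v]^+$, absolute values, maxima and inequalities of vectors are coordinatewise. For $v\in\mathbb R^m_+$ let $g(v)=v/\|v\|_1$, with $g(0)$ uniform. For a sequence we write $\partial v^t=v^t-v^{t-1}$ and $\partial^2v^t=\partial v^t-\partial v^{t-1}$.

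**Online Linear Minimization.** In round $t$ a learner plays $x^t\in\Delta^m$ and then observes a loss vector $\ell^t\in\mathbb R^m$. Its regret is
$$\mathrm{Reg}^T=\max_{\hat x\in\Delta^m}\sum_{t=1}^T\langle \ell^t,x^t-\hat x\rangle .$$

**Regret Matching⁺.** From an initial vector $R^0\in\mathbb R^m_+$, RM⁺ computes
$$y^t=g(R^{t-1}),\qquad r^t=\langle \ell^t,y^t\rangle\mathbf 1-\ell^t,\qquad R^t=[R^{t-1}+r^t]^+ ,$$
and plays $y^t$. Note that $\langle R^{t-1},r^t\rangle=0$. The usual initialization is $R^0=R_0\mathbf 1$ with $R_0=0$.

**Multiplayer Normal-Form Games.** There are $n$ players. Player $i$ has $d_i\ge2$ actions, and $d=\sum_id_i$. The utility $u_i$ is defined on $\Delta=\prod_i\Delta^{d_i}$ and is concave in $x_i$. In self-play, player $i$ observes $\ell_i^t=G_i(x^t)$, where $G_i=-\nabla_{x_i}u_i$. As in [1], we assume that for some $S>0$ and all $i,x,x'$,
$$\|G_i(x)\|\le S,\qquad \|G_i(x)-G_i(x')\|\le S\|x-x'\|. \tag{1}$$
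For $\beta\in[0,1]$, we call the game *$\beta$-regular* if also, for all $i,x,x',x''$,
$$\|G_i(x'')-2G_i(x')+G_i(x)\|\le S\big(\|x''-2x'+x\|+\|x''-x'\|^{1+\beta}+\|x'-x\|^{1+\beta}\big). \tag{2}$$

Every game satisfying (1) is $0$-regular. By Taylor's formula at $x'$, (2) holds if the Jacobian of $G_i$ has operator norm at most $S$ and is $\beta$-Hölder with constant $S$.

In a finite game with payoffs in $[-1,1]$, the coordinates of $G_i$ and their first and second partial derivatives lie in $[-1,1]$. Such a game is therefore $1$-regular with $S=d^{3/2}$.

Our regret bounds use only (1) and (2), not that $G_i$ is a gradient. The average of the joint distributions of play is a $([\max_i\mathrm{Reg}_i^T]^+/T)$-approximate CCE.

We write $A\lesssim B$ if $A\le d^cB$ for an absolute constant $c$. The letter $C$ denotes positive quantities with $C\lesssim1$, which may change from line to line.

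## 3 Stability of Extrapolated Regret Matching⁺

> **Algorithm 1: Extrapolated RM⁺**
>
> **Input:** $R^0\in\mathbb R_+^m$ and $\lambda\ge1$ (by default $R^0=0$ and $\lambda=\sqrt m$). Set $z^0=R^0$.
>
> For $t=1,2,\dots$:
> 1. Play $x^t=g(z^{t-1})$ and observe $\ell^t$.
> 2. Set $y^t=g(R^{t-1})$, $\;r^t=\langle\ell^t,y^t\rangle\mathbf 1-\ell^t$, and $R^t=[R^{t-1}+r^t]^+$.
> 3. Set $z^t=[R^t+\lambda(R^t-R^{t-1})]^+$.

Step 2 is exactly RM⁺, and Step 3 can also be written $z^t=[R^t+\lambda r^t]^+$. The algorithm thus differs from predictive RM⁺ in two ways. The prediction has weight $\lambda$, and $r^t$ is centered at $y^t$ rather than at the strategy played. Multiplying the losses and $R^0$ by a positive number leaves the strategies unchanged.

The results of this section hold for any $R^0\ge0$, any $\lambda\ge1$ and any losses. For $t\le0$ set $R^t=z^t=R^0$ and $r^t=0$. Define
$$\rho_t=\|R^t\|,\qquad b^t=\partial R^t,\qquad \gamma_t=\rho_t^2-\rho_{t-1}^2,\qquad h_t=\langle\ell^t,y^t-x^t\rangle .$$
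Here $h_t$ is what the learner gains in round $t$ by playing $x^t$ instead of $y^t$.

**Lemma 3.1.** *For all $t,T\ge1$:*

*(a) $\|b^t\|^2\le\gamma_t\le\|r^t\|^2$ and $\rho_t\le\|z^t\|\le\rho_t+\lambda\|b^t\|$.*

*(b) $\mathrm{Reg}^T\le\rho_T-\sum_{t=1}^Th_t$ and $-\sum_{t=1}^Th_t\le6\lambda\rho_T$. In particular,*
$$\mathrm{Reg}^T\le7\lambda\rho_T\le 7\lambda\Big(\rho_0^2+\sum_{t=1}^T\|r^t\|^2\Big)^{1/2}.$$

Part (a) shows that neither $R^t$ nor $z^t$ can return toward the origin, so the repairs of [1] are not needed. Part (b) is the $O(\sqrt T)$ adversarial guarantee.

Informally, when the losses vary slowly, $h_t$ is close to $\lambda\gamma_t/\|R^t\|_1$. For $\lambda=\sqrt m$ this is at least about $2(\rho_t-\rho_{t-1})$, so extrapolation earns twice the regret bound $\rho_T$ of RM⁺.

To make this precise, let $e^t$ be $\partial r^t$ with zeros placed in the coordinates where both $R^{t-1}$ and $R^t$ vanish. Put
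$$E_t=\sum_{s\le t}\|e^s\|^2,\qquad W_t=\rho_t\sqrt{E_t},\qquad Q_t=\sum_{s\le t}\|\partial^2r^s\|^2 .$$
The quantity $W_t$ bounds both the kinks caused by clipping and the error in the informal estimate.

**Lemma 3.2.** *(a) $\sum_{s\le t}\|\partial^2R^s\|^2\le2W_t$ and $\sum_{s\le t}\|\partial^2z^s\|^2\le242\lambda^4W_t$.*

*(b) There are $D_t\ge0$ with $\sum_{s\le t}D_s\le11\lambda^3W_t$ such that, whenever $\rho_{t-1}>0$,*
$$h_t\ge\frac{\lambda\gamma_{t-1}}{\sqrt m\,\|z^{t-1}\|}-\frac{D_t}{\rho_{t-1}} .$$

The next lemma bounds $E_t$ by second differences. It is a one-sided discrete inequality of Landau–Kolmogorov type. The usual inequality would involve $\sum_s\|r^s\|^2$, which can be far larger than $\rho_t^2$ because of clipped coordinates.

**Lemma 3.3.** *If $\|r^s\|\le M$ for all $s$, then for every integer $k\ge1$,*
$$E_t\le24\rho_t^2/k^2+32k^2Q_t+4kM^2 .$$

All proofs are in the appendix.

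## 4 Constant Regret for Extrapolated RM⁺

Let every player start from $R_0\mathbf 1$ with $0\le R_0\le S$. The upper bound is no restriction, since $S$ may be increased and is not an input to the algorithm.

Let $\sigma$ be the minimum of $S$ and all nonzero norms $\|R_i^t\|$, over all players $i$ and all $t\ge0$. By Lemma 3.1(a), only each player's first nonzero vector matters. Hence $\sigma$ is positive and independent of $T$, and $\sigma\ge R_0$.

**Theorem 4.1.** *There is an absolute constant $c$ such that the following holds. In a $\beta$-regular game, let each player $i$ run Algorithm 1 with $\lambda=\sqrt{d_i}$. Then for every $i$ and every $T\ge1$,*
$$\mathrm{Reg}_i^T\le d^{c}\,S\sqrt{1+\log\frac S\sigma+\min\Big\{\frac1\beta,\ \log T\Big\}}\;-\;\frac14\|R_i^T\| ,$$
*where $1/0=\infty$.*

In a finite game with payoffs in $[-1,1]$, the choice $R_0=1$ gives $\mathrm{Reg}_i^T\le d^{O(1)}$, uniformly over games and horizons. The parameter-free choice $R_0=0$ also gives bounded regret, with a constant that depends on the game through $\log(S/\sigma)$. Under (1) alone the regret is $O(\sqrt{\log T})$.

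The negative term yields a dichotomy like the one proved for optimistic mirror descent in bimatrix games in [21].

**Corollary 4.2.** *If $\beta>0$ in Theorem 4.1, then either some player's regret tends to $-\infty$, or the Nash gap $\max_i\max_{\hat x_i}\langle G_i(x^t),x_i^t-\hat x_i\rangle$ tends to $0$. In two-player zero-sum games the second alternative holds.*

Theorem 4.1 rests on the following statement about a single learner.

**Proposition 4.3.** *Run Algorithm 1 with $m\le d$, $\lambda=\sqrt m$ and $R^0=R_0\mathbf 1$, where $R_0\in[0,1]$, on any losses with $\|\ell^t\|\le1$. Let $\sigma\in(0,1]$ be a lower bound on the nonzero values of $\rho_t$. Put $\Lambda=1+\log(1/\sigma)$ and let $\kappa\ge\sqrt{1+Q_T}$. Then:*

*(a) $\mathrm{Reg}^T\le C\kappa-\rho_T/4$.*

*(b) For $\beta\in[0,1]$, $\;\sum_{t=2}^T(\|\partial x^t\|+\|\partial y^t\|)^{2+2\beta}\lesssim\Lambda+\min\{1/\beta,\log T\}$.*

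*(c) $\sum_{t=3}^T(\|\partial^2x^t\|^2+\|\partial^2y^t\|^2)\lesssim\Lambda+\kappa$.*

The key is the square root in (c). An input whose squared second differences sum to $\kappa^2$ produces strategies whose squared second differences sum to about $\kappa$. In self-play the strategies generate the inputs, so $\kappa$ must stay bounded. This requires no small step size.

**Extensive-form games.** Consider a game tree with perfect recall, payoffs in $[-1,1]$, and $P$ pairs of an information set and an action. CFR places a learner at each information set and feeds it the counterfactual losses of the current strategy profile. The regret of a player is then at most the sum of the positive parts of the regrets at that player's information sets [3, Theorem 3].

**Corollary 4.4.** *Run Algorithm 1 simultaneously at all information sets, with $R^0=\mathbf 1$ and $\lambda$ the square root of the local number of actions. Then every player has regret at most $P^{O(1)}$ at every horizon. The average joint play is a $(P^{O(1)}/T)$-approximate CCE.*

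## 5 Rescaled Regret Matching⁺

For $\beta=0$, Theorem 4.1 leaves a factor $\sqrt{\log T}$. It arises because each doubling of $\rho_t$ can contribute a constant to $\sum_t\|\partial x^t\|^2$. Doubling the vector by hand does not move $y^t$ at all. We therefore obtain most of the growth in this way, and pay for it with a longer extrapolation. An optimistic correction that is large compared with the base update is also the mechanism of [15].

> **Algorithm 2: Rescaled Extrapolated RM⁺**
>
> **Input:** $R_0\ge0$. If $R_0>0$, set $V_1=R_0\mathbf 1$. Otherwise play RM⁺ from $0$ until its vector is nonzero, and call that vector $V_1$.
>
> For epochs $j=1,2,\dots$:
> 1. Run Algorithm 1 afresh from $R^0=V_j$, with $\lambda_j=100j^2\sqrt m$.
> 2. After the first round in which $\|R\|\ge(1+j^{-2})\|V_j\|$, end the epoch and set $V_{j+1}=2R$.

**Theorem 5.1.** *There is an absolute constant $c$ such that the following holds. In any game satisfying (1), let all players run Algorithm 2, with $R_0$ and $\sigma$ as in Section 4. Then for every $i$ and every $T\ge1$,*
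$$\mathrm{Reg}_i^T\le(dS/\sigma)^c\,S .$$

For $R_0=S$ the bound is $d^cS$. For $R_0=0$ the algorithm is again parameter-free and scale-invariant. Against arbitrary bounded losses its regret is $O(\sqrt T\,\mathrm{polylog}\,T)$ (Appendix F).

## 6 Conclusion

Extrapolating the iterates of ordinary RM⁺ gives constant individual regret in finite normal-form and extensive-form games. With rescaling, the same holds for all smooth concave games considered in [1]. We do not know whether the factor $\sqrt{\log T}$ is necessary for Algorithm 1 at $\beta=0$, or whether the dependence on $\sigma$ is necessary when $R_0=0$. The best dependence on $d$ is also open. We have not studied the algorithms numerically.

## A Proof of Lemma 3.1

Put $q^t=b^t-r^t$ and $a^t=z^t-R^t=\max\{\lambda b^t,-R^t\}$. The update rule and the inequality $b^t\le R^t$ give the coordinatewise facts
$$q^t\ge0,\qquad q^t=0\ \text{ wherever }R^t>0, \tag{3}$$
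$$|a^t|\le\lambda|b^t|,\qquad a^t\le\lambda R^t,\qquad a^t=0\ \text{ wherever }R^t=0. \tag{4}$$

**Part (a).** Since $\langle R^{t-1},r^t\rangle=0$,
$$\gamma_t-\|b^t\|^2=2\langle R^{t-1},b^t\rangle=2\langle R^{t-1},q^t\rangle\ge0. \tag{5}$$
Also $\rho_t^2\le\|R^{t-1}+r^t\|^2=\rho_{t-1}^2+\|r^t\|^2$. In particular $\rho_t$ is nondecreasing and $\sum_{s\le t}\|b^s\|^2\le\rho_t^2$. Next,
$$\langle z^t,R^t\rangle\ge(1+\lambda)\rho_t^2-\lambda\rho_{t-1}\rho_t\ge\rho_t^2 ,$$
so $\|z^t\|\ge\rho_t$. The upper bound on $\|z^t\|$ follows from (4).

**Part (b).** We have $\sum_{t\le T}r^t\le\sum_{t\le T}b^t\le R^T$. So the sequence $y^t$ has regret at most $\rho_T$, which is the first claim. For the second it suffices to prove
$$-h_t\le3\lambda(\rho_t-\rho_{t-2}). \tag{6}$$
If $\rho_{t-1}=0$, then $x^t=y^t$ and $h_t=0$. Otherwise
$$h_t=\langle x^t,r^t\rangle=\frac{\langle a^{t-1},r^t\rangle}{\|z^{t-1}\|_1},\qquad \rho_{t-1}\le\|z^{t-1}\|_1\le\sqrt m\,\|z^{t-1}\|. \tag{7}$$
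By (3) and (4), $-\langle a^{t-1},r^t\rangle\le\lambda X$, where $X=\|b^{t-1}\|\|b^t\|+\langle R^{t-1},q^t\rangle$.

If $\rho_t\le3\rho_{t-1}$, then (5) gives
$$X\le\tfrac12(\gamma_{t-1}+\gamma_t)=\tfrac12(\rho_t^2-\rho_{t-2}^2)\le2\rho_{t-1}(\rho_t-\rho_{t-2}).$$
If $\rho_t>3\rho_{t-1}$, use $\langle R^{t-1},q^t\rangle=\langle R^{t-1},b^t\rangle$ to get
$$X\le2\rho_{t-1}\|b^t\|\le2\rho_{t-1}\rho_t\le3\rho_{t-1}(\rho_t-\rho_{t-2}).$$
In both cases (6) follows from (7). ∎

## B Proof of Lemma 3.2

**The clipping in Step 2.** By (3) and (5),
$$\langle b^s,\partial q^s\rangle=-\langle R^s,q^{s-1}\rangle-\langle R^{s-1},q^s\rangle\le-\tfrac12(\gamma_s-\|b^s\|^2).$$
Now $\partial q^s=\partial b^s-\partial r^s$. Also $\langle b^s,\partial r^s\rangle=\langle b^s,e^s\rangle$, because $b^s$ vanishes wherever both $R^s$ and $R^{s-1}$ do. Expanding $2\langle b^s,\partial b^s\rangle$ gives
$$\big(\|b^s\|^2-\|b^{s-1}\|^2\big)+\|\partial b^s\|^2+\big(\gamma_s-\|b^s\|^2\big)\le2\langle b^s,e^s\rangle .$$
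Sum over $s$, use $b^0=0$, and apply Cauchy–Schwarz:
$$\|b^t\|^2+\sum_{s\le t}\|\partial b^s\|^2+\sum_{s\le t}\big(\gamma_s-\|b^s\|^2\big)\le2W_t. \tag{8}$$
All three terms are nonnegative. Since $\partial b^s=\partial^2R^s$, this proves the first claim of (a).

**The clipping in Step 3.** Let $p^s=a^s-\lambda b^s=[-R^s-\lambda b^s]^+$. Then $0\le p^s\le\lambda|b^s|$, and $b^s<0$ wherever $p^s>0$.

Fix a coordinate and treat all vectors as scalars. If $p^s>0$, then
$$p^{s+1}\ge-R^s-(1+\lambda)b^{s+1}=p^s+|b^s|-(1+\lambda)\partial b^{s+1}.$$
Multiplying by $p^s$ gives
$$\begin{aligned}p^s|b^s|&\le p^s(p^{s+1}-p^s)+(1+\lambda)p^s|\partial b^{s+1}|\\&\le\frac{(p^{s+1})^2-(p^s)^2}{2}+\frac{(p^s)^2}{2\lambda}+\frac{\lambda(1+\lambda)^2}{2}(\partial b^{s+1})^2 .\end{aligned}$$
Since $(p^s)^2\le\lambda p^s|b^s|$ and $\lambda\ge1$, we obtain
$$p^s|b^s|\le(p^{s+1})^2-(p^s)^2+4\lambda^3(\partial b^{s+1})^2 .$$
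This also holds when $p^s=0$. Sum it over $s<t$ and add the term $s=t$, using $(p^t)^2+p^t|b^t|\le4\lambda^3(b^t)^2$. Summing over coordinates and applying (8) yields
$$\sum_{s\le t}\langle p^s,|b^s|\rangle\le8\lambda^3W_t,\qquad\sum_{s\le t}\|p^s\|^2\le8\lambda^4W_t. \tag{9}$$

We have $\partial^2z^s=\partial b^s+\lambda\partial^2b^s+\partial^2p^s$. By the triangle inequality, (8) and (9),
$$\Big(\sum_{s\le t}\|\partial^2z^s\|^2\Big)^{1/2}\le(1+2\lambda)\sqrt{2W_t}+4\lambda^2\sqrt{8W_t}\le11\lambda^2\sqrt{2W_t}.$$
This completes (a).

**The gain.** By (4), $a^{t-1}$ is supported where $R^{t-1}>0$. In those coordinates $r^t=b^{t-1}+e^t$. Hence
$$\langle a^{t-1},r^t\rangle=\lambda\|b^{t-1}\|^2-\langle p^{t-1},|b^{t-1}|\rangle+\langle a^{t-1},e^t\rangle\ge\lambda\gamma_{t-1}-D_t,$$
where
$$D_t=\lambda\big(\gamma_{t-1}-\|b^{t-1}\|^2\big)+\langle p^{t-1},|b^{t-1}|\rangle+\lambda\|b^{t-1}\|\|e^t\|\ge0 .$$
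By (8), (9) and Cauchy–Schwarz, $\sum_{s\le t}D_s\le(2\lambda+8\lambda^3+\lambda)W_t\le11\lambda^3W_t$. Now (7) gives (b). ∎

## C Proof of Lemma 3.3

Fix a coordinate and treat all vectors as scalars. Let $0\le\tau\le t-k$ satisfy $R^\tau>0$, and let $s\in\{\tau,\tau+1\}$. Put
$$U_\tau=\sum_{j=\tau-k+2}^{\tau+k}|\partial^2r^j| .$$
Then $|\partial r^j-\partial r^s|\le U_\tau$ for $\tau-k<j\le\tau+k$. By (3), $r^\tau=b^\tau$ and $r^{\tau\pm k}\le b^{\tau\pm k}$. So for either choice of sign,
$$k(\pm\partial r^s-U_\tau)\le r^{\tau\pm k}-r^\tau\le b^{\tau\pm k}-b^\tau .$$
Choosing the sign of $\partial r^s$ and squaring the resulting bound on $|\partial r^s|$ gives
$$(\partial r^s)^2\le\frac4{k^2}\big((b^{\tau+k})^2+(b^{\tau-k})^2+(b^\tau)^2\big)+4U_\tau^2 .$$
Every nonzero $e^s$ with $s\le t-k$ arises from such a pair $(\tau,s)$, and each $\tau$ occurs in two pairs. By Cauchy–Schwarz, $\sum_\tau U_\tau^2\le4k^2\sum_{j\le t}(\partial^2r^j)^2$. Summing over pairs and coordinates gives
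$$\sum_{s\le t-k}\|e^s\|^2\le24\rho_t^2/k^2+32k^2Q_t .$$
There are at most $k$ remaining rounds, and each contributes at most $4M^2$. ∎

## D Proof of Proposition 4.3

We first record the regularity of the normalization map. The first inequality below is a variant of [1, Proposition 1].

**Lemma D.1.** *For $v,w,w'\in\mathbb R^m_+$ with $v\ne0$,*
$$\|g(w)-g(v)\|\le2\sqrt m\,\frac{\|w-v\|}{\|v\|},$$
$$\|g(w)-2g(v)+g(w')\|\le2\sqrt m\,\frac{\|w-2v+w'\|}{\|v\|}+2m\,\frac{\|w-v\|^2+\|w'-v\|^2}{\|v\|^2}.$$

*Proof.* Since $w=\langle\mathbf 1,w\rangle g(w)$,
$$g(w)-g(v)=\frac{w-v-\langle\mathbf 1,w-v\rangle g(w)}{\|v\|_1}.$$
This gives the first bound. Replacing $g(w)$ by $g(v)$ on the right changes that side by at most $2m\|w-v\|^2/\|v\|^2$, and makes it linear in $w-v$. Add the resulting expressions for $w$ and $w'$. ∎

We now prove the proposition. We have $\|r^t\|\le M:=2\sqrt m$. For $t\le T$, apply Lemma 3.3 with $k=1+\lfloor\sqrt{\rho_t/\kappa}\rfloor$. Since $Q_t\le\kappa^2$ and $\kappa\ge1$, it gives $E_t\lesssim\kappa(\rho_t+\kappa)$. Therefore
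$$W_t\lesssim\kappa^{1/2}\rho_t^{3/2}\ \text{ if }\rho_t\ge\kappa,\qquad W_t\lesssim\kappa\,\rho_t^{3/2}\ \text{ if }\rho_t\ge1. \tag{10}$$
For $j\ge0$ let $I_j=\{1\le t\le T:2^j\le\rho_t<2^{j+1}\}$. These sets are intervals.

**Part (a).** Put $A=\kappa+3(1+\lambda)M$, so that $\rho_0<A\lesssim\kappa$. If $\rho_{T-2}<A$, then $\rho_T\lesssim\kappa$ and Lemma 3.1(b) gives the claim.

Otherwise let $\tau\le T-2$ be the first time with $\rho_\tau\ge A$. Then $\rho_{\tau+1}\le A+2M$, so $-\sum_{t\le\tau+1}h_t\lesssim\kappa$ by Lemma 3.1(b). For $t\ge\tau+2$ we have
$$\|z^{t-1}\|\le\rho_{t-2}+(1+\lambda)M\le\tfrac43\rho_{t-2},\qquad\gamma_{t-1}\ge2\rho_{t-2}(\rho_{t-1}-\rho_{t-2}),\qquad\rho_t\le2\rho_{t-1}.$$
Lemma 3.2(b) with $\lambda=\sqrt m$ then gives
$$h_t\ge\tfrac32(\rho_{t-1}-\rho_{t-2})-2D_t/\rho_t .$$
In these rounds $\rho_t\ge\kappa$. Group them by the intervals $I_j$, and apply Lemma 3.2(b) and (10) at the last round of each group:
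$$\sum_{t=\tau+2}^T\frac{D_t}{\rho_t}\lesssim\sum_{j\ge0:\,2^j\le\rho_T}2^{-j}\kappa^{1/2}2^{3j/2}\lesssim\sqrt{\kappa\rho_T}.$$
By Lemma 3.1(b),
$$\mathrm{Reg}^T\le\rho_T-\tfrac32(\rho_{T-1}-\rho_\tau)+C\kappa+C\sqrt{\kappa\rho_T}.$$
Finally use $\rho_{T-1}\ge\rho_T-M$, $\rho_\tau\lesssim\kappa$, and $C\sqrt{\kappa\rho_T}\le\rho_T/4+C^2\kappa$.

**Part (b).** Let $\delta_t=\sqrt{\gamma_t}/\rho_t\in[0,1]$, with $\delta_t=0$ if $\rho_t=0$. Taking positive parts is nonexpansive, so
$$\|\partial z^t\|\le\|b^t\|+\lambda\|\partial b^t\|\lesssim\rho_t(\delta_t+\delta_{t-1}). \tag{11}$$
Lemma D.1 with $v=R^t$ and with $v=z^t$ gives
$$\|\partial x^{t+1}\|+\|\partial y^{t+1}\|\lesssim\delta_t+\delta_{t-1}. \tag{12}$$
If $\rho_t=0$, both sides of (12) vanish.

When $\rho_{t-1}>0$ we have $\delta_t^2\le2\log(\rho_t/\rho_{t-1})$. At most one round has $\rho_{t-1}=0<\rho_t$. Hence
$$\sum_{t:\,\rho_t<1}\delta_t^2\le2\Lambda. \tag{13}$$
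On $I_j$ we have $\sum_{t\in I_j}\delta_t^2\le4$ and $\delta_t\le M2^{-j}$. Thus $\sum_{t\in I_j}\delta_t^{2+2\beta}\lesssim4^{-\beta j}$. Since $\rho_T^2\le m+M^2T$, the number of nonempty $I_j$ is $\lesssim1+\log T$. Therefore
$$\sum_{t\le T}\delta_t^{2+2\beta}\lesssim\Lambda+\min\{1/\beta,\log T\}. \tag{14}$$
Together with (12), this proves (b).

**Part (c).** Let $Y_t=\|\partial^2x^{t+1}\|^2+\|\partial^2y^{t+1}\|^2$ for $2\le t<T$. By (12), $Y_t\lesssim\delta_t^2+\delta_{t-1}^2+\delta_{t-2}^2$. At most one round has $\rho_{t-1}<1\le\rho_t$. So by (13), the rounds with $\rho_{t-1}<1$ contribute $\lesssim\Lambda$.

If $\rho_{t-1}\ge1$, then $\rho_t\lesssim\rho_{t-1}$. Apply the second bound of Lemma D.1 with $v=R^{t-1}$ and with $v=z^{t-1}$, and use (11):
$$Y_t\lesssim\frac{\|\partial^2R^t\|^2+\|\partial^2z^t\|^2}{\rho_t^2}+\delta_t^4+\delta_{t-1}^4+\delta_{t-2}^4 .$$
The fourth powers sum to $\lesssim\Lambda$, by (14) with $\beta=1$. By Lemma 3.2(a) and (10), the first term sums over $I_j$ to $\lesssim4^{-j}\kappa\,2^{3j/2}=\kappa\,2^{-j/2}$. Summing over $j\ge0$ proves (c). ∎

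## E Proof of Theorem 4.1 and Corollary 4.2

*Proof of Theorem 4.1.* By scale invariance we may assume $S=1$. Fix $T$ and put
$$\kappa^2=1+\max_iQ_{i,T},\qquad\Gamma=1+\log(1/\sigma)+\min\{1/\beta,\log T\}.$$
Proposition 4.3 applies to every player with this $\kappa$. For $t\ge2$ let $v_t=\sum_j(\|\partial x_j^t\|+\|\partial y_j^t\|)$. Then $v_t\lesssim1$, and part (b) gives $\sum_{t=2}^Tv_t^{2+2\beta}\lesssim\Gamma$.

For $t\ge3$, the discrete product rule gives
$$\partial^2r_i^t=\big(\langle\partial^2\ell_i^t,y_i^t\rangle+2\langle\partial\ell_i^{t-1},\partial y_i^t\rangle+\langle\ell_i^{t-2},\partial^2y_i^t\rangle\big)\mathbf 1-\partial^2\ell_i^t .$$
Apply (1) and (2), and note that $v_tv_{t-1}\lesssim v_t^{1+\beta}+v_{t-1}^{1+\beta}$. This gives
$$\|\partial^2r_i^t\|\lesssim\sum_j\|\partial^2x_j^t\|+\|\partial^2y_i^t\|+v_t^{1+\beta}+v_{t-1}^{1+\beta}.$$
The first two rounds contribute $\lesssim1$ to $Q_{i,T}$. Squaring, summing and using part (c), we obtain
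$$\kappa^2\lesssim\Gamma+\kappa .$$
Since $\kappa$ is finite and $\Gamma\ge1$, it follows that $\kappa\lesssim\sqrt\Gamma$. Part (a) completes the proof. ∎

*Proof of Corollary 4.2.* If some $\|R_i^T\|$ is unbounded, it tends to infinity, and Theorem 4.1 gives $\mathrm{Reg}_i^T\to-\infty$.

Otherwise $\sum_t\|b_i^t\|^2<\infty$ for every $i$. Then $[r_i^t]^+\le|b_i^t|\to0$. Also $\|x_i^{t+1}-y_i^{t+1}\|\le2d_i\|b_i^t\|/\sigma\to0$, by (4) and Lemma D.1. Player $i$'s gap is nonnegative and equals the largest coordinate of $r_i^t$ plus $\langle\ell_i^t,x_i^t-y_i^t\rangle$. So it tends to $0$.

In a two-player zero-sum game the two regrets have nonnegative sum. Both are bounded above, so neither can tend to $-\infty$. ∎

## F Proof of Theorem 5.1

Assume $S=1$. In this appendix only, $\lesssim$ and $C$ may hide a fixed polynomial in both $d$ and $1/\sigma$. Fix $T$ and truncate all epochs at $T$. Define
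$$\kappa^2=4d+\max_i\sum_{t=2}^T\|\partial r_i^t\|^2 .$$

Consider one player, with $m$ actions. Put $M=2\sqrt m$ and $\theta_j=\|V_j\|$, so that $\sigma\le\theta_1\le M$. Within an epoch we use the notation of Section 3, with local time $s=1,\dots,\tau$. In epoch $j$, the stopping rule and Lemma 3.1(a) give
$$\theta_j\le\rho_s\le2\theta_j+M,\qquad\sum_s\|b^s\|^2\le\rho_\tau^2-\theta_j^2\le3\theta_j^2/j^2+M^2 . \tag{15}$$
Hence $2\theta_j\le\theta_{j+1}\le4\theta_j+2M$, and so
$$2^{j-1}\sigma\le\theta_j\le4^jM .$$
The first round of an epoch contributes at most $M^2\le4d$ to $E_\tau$. Thus $E_\tau\le\kappa^2$ and $W_\tau\le\rho_\tau\kappa\lesssim\theta_j\kappa$.

**Bounding $\kappa$.** After local round $s$, the strategy $y$ moves from $g(R^{s-1})$ to $g(R^s)$. This is true at the end of the epoch too, since $g(2R)=g(R)$.

The strategy $x$ moves from $g(z^{s-1})$ to $g(z^s)$, and $\|\partial z^s\|\le\|b^s\|+\lambda_j\|\partial b^s\|$. The exception is the end of the epoch. There $x$ moves to $g(R^\tau)$, and $\|R^\tau-z^{\tau-1}\|\le(1+\lambda_j)M$.

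All vectors being normalized have norm at least $\theta_j$. By Lemma D.1, (15) and Lemma 3.2(a), the squared lengths of these moves sum to
$$\lesssim\theta_j^{-2}\Big(\sum_s\|b^s\|^2+\lambda_j^2W_\tau+\lambda_j^2M^2\Big)\lesssim j^{-2}+j^42^{-j}\kappa .$$
The stage before epoch 1 contains at most one move. Summing over $j$ gives $\sum_{t=2}^T(\|\partial x_i^t\|^2+\|\partial y_i^t\|^2)\lesssim\kappa$ for every player $i$.

By (1), $\|\partial r_i^t\|\lesssim\|\partial x^t\|+\|\partial y_i^t\|$. Therefore $\kappa^2\lesssim\kappa$, and so $\kappa\lesssim1$.

**Bounding the regret.** The regret is at most the sum of the regrets of the initial stage and the epochs. Let $j_0$ be the least index such that $2^{j-1}\sigma\ge\lambda_jM$ for all $j\ge j_0$. Then $2^{j_0}\lesssim1$, so $\theta_j\lesssim1$ for $j\le j_0$. The initial stage has regret at most $M$. By Lemma 3.1(b), the epochs $j<j_0$ contribute $\lesssim1$ in total.

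Let $j\ge j_0$, so that $\theta_j\ge\lambda_jM\ge jM$. Then $\rho_\tau\le3\theta_j$ and $\|z^{s-1}\|\le2\theta_j+\lambda_jM\le3\theta_j$. By Lemmas 3.1(b) and 3.2(b), the regret of epoch $j$ is at most
$$3\theta_j+33\lambda_j^3\kappa-\frac{100j^2}{3\theta_j}\big(\rho_{\tau-1}^2-\theta_j^2\big). \tag{16}$$
If the epoch is completed, then $\rho_{\tau-1}^2-\theta_j^2\ge2\theta_j^2/j^2-M^2\ge\theta_j^2/j^2$. In that case (16) is at most $33\lambda_j^3\kappa-30\theta_j$, and $\theta_{j+1}\le6\theta_j$.

Let $J$ be the last epoch. We may assume $J\ge j_0$. By (16), its regret is at most $4\theta_J+(33\lambda_J^3\kappa-\theta_J)$. If $J=j_0$, then $4\theta_J\lesssim1$. If $J>j_0$, then $4\theta_J\le24\theta_{J-1}$, which the preceding epoch absorbs. Using $u-w\le u^2/(4w)$ for $w>0$, we conclude that
$$\mathrm{Reg}^T\le C+\sum_{j=j_0}^J\big(33\lambda_j^3\kappa-\theta_j\big)\le C+\sum_{j\ge1}\frac{(33\lambda_j^3\kappa)^2}{2^{j+1}\sigma}\lesssim1 .\qquad∎$$

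**Arbitrary losses.** If $\|\ell^t\|\le1$, an epoch completed by round $T$ satisfies $2\theta_j^2/j^2\le M^2T$. For fixed $m$ and $\theta_1$ there are thus $O(\log T)$ epochs, each with $\theta_j=O(\sqrt T\log T)$. Lemma 3.1(b) and (15) give regret $O(\sqrt T\,\mathrm{polylog}\,T)$.

## G Extensive-Form Games

*Proof of Corollary 4.4.* Information sets with a single action may be ignored. Let $x$ be a profile of behavioral strategies. For an action $a$ at an information set $j$ of player $i$, the counterfactual loss is
$$G_{ja}(x)=-\sum_\omega u_i(\omega)\,\pi_\omega(x).$$
The sum is over the leaves $\omega$ below $(j,a)$. The weight $\pi_\omega(x)$ is the product of the chance and action probabilities on the path to $\omega$, omitting those of player $i$ up to and including $(j,a)$.

By perfect recall, $\sum_\omega\pi_\omega(x)$ is the probability of passing through $(j,a)$ when player $i$ plays toward it. Hence $|G_{ja}|\le1$.

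No information set occurs twice on a path. So every nonzero first or second partial derivative of $G_{ja}$ is a subsum of the same form, evaluated with pure actions at the differentiated information sets. These derivatives therefore lie in $[-1,1]$ as well.

Regard each information set as a player with loss map $G_j$. As for finite games, (1) and (2) hold with $d\le P$, $\beta=1$ and $S=P^{3/2}$. Since $R_0=1$, we have $\sigma\ge1$. Theorem 4.1 bounds every local regret by $P^{O(1)}$, and the CFR bound [3, Theorem 3] completes the proof. ∎
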